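# A sharp maximal inequality for selection from an arbitrary box

Claude

*Autonomous unpublished manuscript*

Let $x_1,\ldots,x_n$ be real numbers with sum zero and Euclidean norm $V>0$, and let $S_k$ be the sum of the first $k$ of them drawn without replacement. We prove that
$$P\Big\{\max_k|S_k|\ge\lambda V\Big\}\le e^{1-2\lambda^2}\qquad\text{for all }\lambda>0 .$$
The exponent and the constant are both best possible. We also show that $(\max_kS_k/V)^2$ is dominated, in the increasing convex order, by the squared maximum of a Brownian bridge, and we find the best constant in the one-sided maximal moment inequality of every positive order. Consequently, the CUSUM test has explicit critical values that are valid for every sample size and every distribution. At level $0.05$, these exceed the finite-variance asymptotic value by about four per cent. The same bounds hold for self-normalized stable bridges and for empirical processes with arbitrary real weights. The proofs rest on an exact identity for the ladder heights of a random permutation.

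## 1. Introduction

Let $X_1,\ldots,X_n$ be observations with sample mean $\bar X_n$ and sample variance $s_n^2=(n-1)^{-1}\sum_j(X_j-\bar X_n)^2$. The CUSUM test rejects their homogeneity for large values of

$$C_n=\frac1{s_n\sqrt n}\max_{1\le k\le n}\Big|\sum_{j=1}^k(X_j-\bar X_n)\Big|, \tag{1.1}$$

where $0/0=0$. Write $C_{n,\pi}$ for the same statistic computed from $X_{\pi(1)},\ldots,X_{\pi(n)}$, with $\pi$ an independent uniform random permutation. For independent, identically distributed observations with finite positive variance, $C_n$ converges in distribution to $\sup|\mathbb B|$, where $\mathbb B$ is a Brownian bridge. So does $C_{n,\pi}$, conditionally on the data (see Billingsley (1968)). Critical values then follow from

$$P\{\sup\mathbb B\ge\lambda\}=e^{-2\lambda^2},\qquad P\{\sup|\mathbb B|\ge\lambda\}\sim2e^{-2\lambda^2}\quad(\lambda\to\infty). \tag{1.2}$$

Aue, Berkes and Horváth (2008) showed that both limit theorems break down in the domain of attraction of a stable law with infinite variance. The CUSUM process, normalized by the largest absolute observation, converges to a randomly scaled stable bridge, and the conditional law of its permuted version has a random limit. They noted that the norming in (1.1) behaves in the same way, and that critical values are hard to extract from these limits. Berkes, Horváth and Schauer (2010, 2011) studied the non-normal limits further and recovered a Brownian limit by trimming. The permutation test is still exact under exchangeability, but these results do not say how large its critical values can be.

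This is a question about a fixed box of numbers. Let

$$\sum_{j=1}^nx_j=0,\qquad V^2=\sum_{j=1}^nx_j^2>0, \tag{1.3}$$

and put

$$S_k=\sum_{j=1}^kx_{\pi(j)},\qquad M=\max_{0\le k\le n}S_k,\qquad M^*=\max_{0\le k\le n}|S_k| .$$

How far can the tails of $M/V$ and $M^*/V$ exceed those in (1.2)? Two published results give sharp answers in special cases. The first is Massart's (1990) form of the inequality of Dvoretzky, Kiefer and Wolfowitz (1956); see also Reeve (2024). It corresponds to a box with equal positive entries balanced by infinitesimal negative ones.

**Theorem 1.1.** *If $F_n$ is the empirical distribution function of $n$ independent observations from $F$, then $P\{\sqrt n\sup|F_n-F|>\lambda\}\le2e^{-2\lambda^2}$ for all $\lambda>0$.*

The second, due to Wei and Dudley (2012), was stated for the two-sample Kolmogorov–Smirnov statistic with equal sample sizes. Its proof starts from the reflection principle.

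**Theorem 1.2.** *If half of the $x_j$ equal $1$ and the others equal $-1$, then $P\{M^*\ge\lambda V\}\le e^{1-2\lambda^2}$ for all $\lambda>0$.*

Neither proof applies to a general box. Moment bounds for $M^*$ go back to Garsia (1970), and were developed by Levental (2000), Chobanyan and Salehi (2001) and Pozdnyakov and Steele (2012). Marcus and Zinn (1984) obtained exponential bounds for weighted empirical processes. These results do not reach the Brownian constants. The inequality of McDiarmid (1989) gives $P\{M\ge EM+\lambda V\}\le e^{-2\lambda^2}$. This has the right exponent, but the shift by $EM$ costs a factor that grows exponentially in $\lambda$. For recent related concentration bounds, see Barber (2024) and Lee and Kim (2026) on a single weighted sum, and Maillard and Saumard (2026) on resampled empirical processes.

We show that Theorem 1.2 holds for every box, with the same constant. We also show that the Brownian bridge is exactly the worst case for all positive moments of $M/V$.

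The proof uses the combinatorial Wiener–Hopf factorization (Spitzer (1956); Feller (1971), Chapters XII and XVIII). From it we derive an identity which plays the role of the equilibrium identity in Stein's method for the exponential law (Peköz and Röllin (2011)). Its simplest case is a finite-population version of the second-moment identity behind the bound of Kingman (1962). The use of truncated moments to obtain tail bounds follows Eaton (1970) and Pinelis (1994).

Section 2 states the results and their applications. Section 3 contains the proofs.

## 2. Results

Our main result is the following inequality.

**Theorem 2.1.** *If (1.3) holds, then, for all $\lambda>0$,*

$$P\{M\ge\lambda V\}\le\tfrac12e^{1-2\lambda^2}\qquad\text{and}\qquad P\{M^*\ge\lambda V\}\le e^{1-2\lambda^2}. \tag{2.1}$$

*For every $n\ge2$, both bounds are attained by the box $(1,-1,0,\ldots,0)$ at $\lambda=1/\sqrt2$. With $2\lambda^2$ replaced by $c\lambda^2$, $c>2$, the bounds fail for every choice of absolute constants in front.*

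Thus $M/V$ need not be stochastically smaller than $\sup\mathbb B$, but its tail is never larger by more than the factor $e/2$. For convex functions of $M^2$ and for moments, no factor is lost at all.

**Theorem 2.2.** *If (1.3) holds, then*

$$E\psi(M^2/V^2)\le E\psi\big((\sup\mathbb B)^2\big) \tag{2.2}$$

*for every nondecreasing convex function $\psi$ on $[0,\infty)$. Moreover, for every $r>0$,*

$$E(M/V)^r\le E(\sup\mathbb B)^r=2^{-r/2}\,\Gamma(1+r/2). \tag{2.3}$$

*In both inequalities, the right-hand side is the supremum of the left-hand side over all boxes.*

Applying (2.3) also to the box $(-x_j)$ gives Garsia's inequality in the form $E(M^*)^r\le2^{1-r/2}\Gamma(1+r/2)V^r$. We do not claim that this two-sided moment constant is optimal.

We now return to the CUSUM test. Let $P_{\mathbf X}$ denote conditional probability given the observations.

**Corollary 2.1.** *For every $n\ge2$, every realization of the observations and every $\lambda>0$,*

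$$P_{\mathbf X}\{C_{n,\pi}\ge\lambda\}\le\exp\Big(1-\frac{2n}{n-1}\lambda^2\Big).$$

*If $X_1,\ldots,X_n$ are exchangeable, the same bound holds for $P\{C_n\ge\lambda\}$.*

Hence $\{(1+\log(1/\gamma))/2\}^{1/2}$ is a valid critical value at level $\gamma$, without any assumption on moments or tails.

| Level $\gamma$ | 0.10 | 0.05 | 0.01 |
|---|---|---|---|
| Asymptotic value, finite variance | 1.224 | 1.358 | 1.628 |
| Valid for all $n$ and all distributions | 1.286 | 1.414 | 1.675 |

The inequalities pass to continuous time.

**Corollary 2.2.** *Let $\{L(t):t\in[0,1]\}$ be right-continuous with $L(0)=0$. Suppose that, for each $m$, its increments over the $2^m$ dyadic intervals are exchangeable, and that the sum of their squares converges in probability to a finite random variable $V_L^2$. Put $\Lambda(t)=(L(t)-tL(1))/V_L$, with $\Lambda=0$ if $V_L=0$. Then (2.1)–(2.3) hold with $M/V$ and $M^*/V$ replaced by $\sup\Lambda$ and $\sup|\Lambda|$.*

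Corollary 2.2 applies to every Lévy process, with $V_L^2$ its quadratic variation (Protter (2004), Theorem II.22). It therefore covers the self-normalized stable bridges, uniformly in the index and the skewness.

It also applies to the processes of Kallenberg (1973),

$$L(t)=\sum_jw_j(\mathbf 1\{U_j\le t\}-t),\qquad V_L^2=\sum_jw_j^2<\infty, \tag{2.4}$$

where the $U_j$ are independent and uniform on $[0,1]$. Conditionally on their Poisson points, the random limits of Aue, Berkes and Horváth (2008) have this form. For finite sums, the quantile transformation gives

$$P\Big\{\sup_y\Big|\sum_jw_j\big(\mathbf 1\{X_j\le y\}-F(y)\big)\Big|\ge\lambda\Big(\sum_jw_j^2\Big)^{1/2}\Big\}\le e^{1-2\lambda^2}$$

for independent $X_j$ with common distribution function $F$ and any real weights, not all zero. The weights $(1,-1)$ show that the constant $e$ is optimal here too. For equal weights, Theorem 1.1 has the smaller constant $2$, which we do not recover.

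Theorems 2.1 and 2.2 are consequences of a statement about a corrected version of $M^2$. Let $Y_+$ be $M^2$ plus the sum of the squared increments of the running maximum of $S_0,\ldots,S_n$. Define $Y_-$ in the same way from $S_n,\ldots,S_0$. Let $W$ equal $2Y_+/V^2$ or $2Y_-/V^2$ according to an independent fair coin, and put $T=2M^2/V^2$, so that $T\le W$.

**Theorem 2.3.** *If (1.3) holds, then*

$$EW=1,\qquad EW^2=2, \tag{2.5}$$

$$E(W-t)_+^2\le2e^{-t}\qquad(t\ge0), \tag{2.6}$$

*and*

$$P\{T\ge u\}\le E\big[(W-u)\mathbf 1\{T\ge u\}\big]\qquad(u>0). \tag{2.7}$$

All these relations would be equalities if $T=W$ were standard exponential, which is the Brownian case. So the squared ladder heights restore the first two Brownian moments exactly, for every box. Relation (2.7) is a one-sided form of the lack of memory of the exponential law.

## 3. Proofs

By scaling, we assume that $V^2=2$. Then $T=M^2$, and $W$ is $Y_+$ or $Y_-$. We first deduce Theorems 2.1 and 2.2 from Theorem 2.3.

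**Proof of Theorem 2.1.** Put $u=2\lambda^2$ and $\tau=P\{T\ge u\}$. If $u\le1$, then (2.7) and (2.5) give $(1+u)\tau\le1$. Since $(1+u)e^{-u}\ge2/e$ on $[0,1]$, it follows that $\tau\le\frac12e^{1-u}$. If $u>1$, then (2.7), the Cauchy–Schwarz inequality and (2.6) give

$$2\tau\le E\big[(W-u+1)\mathbf 1\{T\ge u\}\big]\le\big(\tau\,E(W-u+1)_+^2\big)^{1/2}\le(2\tau e^{1-u})^{1/2},$$

and again $\tau\le\frac12e^{1-u}$. The bound for $M^*$ follows by also considering $(-x_j)$.

For the box $(1,-1,0,\ldots,0)$, we have $P\{M\ge1\}=1/2$ and $M^*=1$, so both bounds are attained. For the box with $m$ entries $1$ and $m$ entries $-1$, the reflection principle gives

$$P\{M\ge k\}=\binom{2m}{m+k}\Big/\binom{2m}m\to e^{-2\lambda^2}\qquad\text{if }k/\sqrt{2m}\to\lambda. \tag{3.1}$$

Thus the exponent cannot be improved. □

**Proof of Theorem 2.2.** By (1.2), $\eta=2(\sup\mathbb B)^2$ is standard exponential. For $t\ge0$, relations (2.7) and (2.6) yield

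$$E(T-t)_+\le\int_t^\infty E(W-u)_+\,du=\tfrac12E(W-t)_+^2\le e^{-t}=E(\eta-t)_+ .$$

A nondecreasing convex function on $[0,\infty)$ is a constant plus a positive mixture of the functions $(\cdot-t)_+$. This proves (2.2), and hence (2.3) for $r\ge2$.

By (2.5) and (2.6), $E(t-W)_+^2\ge E(t-\eta)_+^2$ for all $t\ge0$. Integrating against $\frac12\theta^3e^{-\theta t}\,dt$ gives $Ee^{-\theta W}\ge Ee^{-\theta\eta}$ for $\theta>0$. If $0<r<2$, then $w^{r/2}$ is a positive mixture of the functions $1-e^{-\theta w}$. Hence $ET^{r/2}\le EW^{r/2}\le E\eta^{r/2}$.

The last assertion follows from (3.1) and Fatou's lemma. □

The proof of Theorem 2.3 needs five lemmas. The first two establish the exact identity, and the other three estimate it.

A *word* is an ordering of a possibly empty set $I\subset\{1,\ldots,n\}$. Its path starts at $0$ and has the corresponding $x_j$ as steps. Write $x(I)=\sum_{j\in I}x_j$. A nonempty word is called

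- a *rise* if $x(I)>0$ and all its proper nonempty partial sums are at most $0$;
- a *fall* if $x(I)\le0$ and all its proper nonempty partial sums are positive.

In either case its *height* is $|x(I)|$.

Cut a word at the first maximum of its path. The part before the cut splits uniquely into rises. The part after the cut, read from right to left, splits uniquely into falls. Conversely, any list of rises and any list of falls, with all blocks disjoint, arise in this way from exactly one word.

Denote the heights of the rises by $a_1,\ldots,a_p$ and those of the falls by $b_1,\ldots,b_q$. Let $A_i$ and $B_k$ be their partial sums, with $A_0=B_0=0$. The $A_i$ are the record levels of the path. The $B_k$ are the record levels of the path read backwards, measured from its endpoint.

For the word $\pi$, we have $A_p=B_q=M$ and

$$Y_+=M^2+\sum_ia_i^2,\qquad Y_-=M^2+\sum_kb_k^2 .$$

Given the unordered collections of rises and falls of $\pi$, *the two lists are in independent uniform random orders*. This is immediate from the bijection above.

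Let $n_+(I)$ and $n_-(I)$ be the numbers of rises and falls on $I$, with $n_\pm(\varnothing)=0$. The first lemma is the Wiener–Hopf factorization.

**Lemma 3.1.** *For every nonempty $I$,*

$$\mathbf 1\{|I|=1\}=n_+(I)+n_-(I)-\sum_{J\subset I}n_+(J)\,n_-(I\setminus J).$$

**Proof.** Take commuting variables $\xi_1,\ldots,\xi_n$ with $\xi_j^2=0$. Put $\xi^I=\prod_{j\in I}\xi_j$ and $\chi_\pm=\sum_In_\pm(I)\xi^I$. The decomposition of words says that

$$\Big(1-\sum_j\xi_j\Big)^{-1}=\sum_I|I|!\,\xi^I=(1-\chi_+)^{-1}(1-\chi_-)^{-1}.$$

Invert both sides and compare coefficients. □

For any word and any $w\ge0$, let $Y_+(w)$ be $w^2$ plus the sum of the squared lengths of the pieces into which $A_1,\ldots,A_p$ cut $[0,w]$. Define $Y_-(w)$ likewise from the $B_k$. For the word $\pi$, we then have $Y_\pm(M)=Y_\pm$. Given a real function $\Phi$ of three variables, write $\Phi[w]=\Phi(w,Y_+(w),Y_-(w))$.

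**Lemma 3.2.** *For every $\Phi$,*

$$V^2E\Phi[M]=E\Big[\Big(\sum_ia_i^2+\sum_kb_k^2\Big)\Phi[M]\Big]+2E\Big[a_pb_q\sum_{i=0}^{p-1}\sum_{k=0}^{q-1}\Phi[A_i\vee B_k]\Big], \tag{3.2}$$

*where the last bracket is zero if $M=0$.*

**Proof.** For a word, put $\Sigma_{l,m}=\sum_{i=0}^l\sum_{k=0}^m\Phi[A_i\vee B_k]$. Let $c(I)$ be the sum of $\Sigma_{p,q}$ over all words on the complement of $I$, where $p$ and $q$ are the numbers of rises and falls of the word. We first show that

$$n!\,E\Phi[M]=c(\{j\})\qquad\text{for each }j. \tag{3.3}$$

Write $\pi=(\omega,j,\omega')$. Let $\alpha,\beta'$ be the lists of rises and falls of $\omega$, and let $\alpha',\beta$ be those of $\omega'$. Form a word $\hat\omega$ on the complement of $\{j\}$ as follows. Its rises are those of $\alpha$, followed by those of $\alpha'$ in reverse order. Its falls are those of $\beta$, followed by those of $\beta'$ in reverse order. Let $i$ and $k$ be the numbers of blocks in $\alpha$ and $\beta$. The map $\pi\mapsto(\hat\omega,i,k)$ is a bijection onto the triples indexing the terms of $c(\{j\})$.

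Let $A$ and $B$ be the total heights of $\alpha$ and $\beta$. The path of $\pi$ starts and ends at zero, so $A$ and $B$ are its maxima before and after the step $x_j$. Thus $M=A\vee B$.

The record levels of $\pi$ in $[0,A]$ are those given by $\alpha$. If $A<B$, the remaining record levels are the numbers $B-\sigma$ that exceed $A$, where $\sigma$ runs through the partial sums, including zero, of the heights in the reversed list $\alpha'$. The corresponding record levels of $\hat\omega$ are the numbers $A+\sigma$. Reflection of $[A,B]$ shows that the two sets of points cut this interval into pieces of the same lengths.

Hence $Y_+(M)$ is the same for $\pi$ and $\hat\omega$. Reading the path backwards gives the same conclusion for $Y_-(M)$. This proves (3.3).

Now multiply the identity of Lemma 3.1 by $x(I)^2c(I)$ and sum over nonempty $I$. By (3.3), the left-hand side becomes $n!\,V^2E\Phi[M]$. On the right-hand side, append the rise, the fall, or both, to the ends of the lists of the word on the complement of $I$. In each of the three sums, this produces every permutation having the required blocks exactly once. Deleting the last rise or fall of a permutation does not change $Y_\pm(w)$ for $w\le M$. Permutations with $M=0$ contribute nothing, since they have no rises and all their falls have height zero. Therefore

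$$V^2E\Phi[M]=E\Big[\big(a_p^2\Sigma_{p-1,q}+b_q^2\Sigma_{p,q-1}-(a_p-b_q)^2\Sigma_{p-1,q-1}\big)\mathbf 1\{M>0\}\Big].$$

Since $A_p=B_q=M$,

$$\Sigma_{p-1,q}-\Sigma_{p-1,q-1}=p\,\Phi[M],\qquad\Sigma_{p,q-1}-\Sigma_{p-1,q-1}=q\,\Phi[M].$$

Finally, $\Phi[M]$ does not depend on the orders of the lists. Averaging over these orders replaces $pa_p^2$ by $\sum a_i^2$ and $qb_q^2$ by $\sum b_k^2$. □

In Lemmas 3.3–3.5 we fix two collections of nonnegative heights with the same sum $M>0$. Expectations refer only to their independent uniform orders, so $Y_+$ and $Y_-$ are constants. For $w\ge0$, put

$$A(w)=\sum_{i=0}^{p-1}a_{i+1}\mathbf 1\{A_i\le w\},\qquad K_+(w)=2\int_0^wA(u)\,du ,$$

and define $B(w)$ and $K_-(w)$ similarly. For $w<M$, $A(w)$ is the first of the $A_i$ above $w$, while $A(w)=M$ for $w\ge M$. The function $K_+$ is continuous and strictly increasing, and $K_+(A_i)=Y_+(A_i)$.

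Label the heights of the first collection $h_1,\ldots,h_p$. For a nonempty set $J$ of labels, put

$$s_J=\sum_{j\in J}h_j,\qquad Q_J=\sum_{j\in J}h_j^2,\qquad\rho_J=\frac{(|J|-1)!\,(p-|J|)!}{p!},$$

$$K_J(w)=2s_Jw-s_J^2+Q_J,\qquad N_J(w)=\#\{j\in J:s_J-h_j\le w<s_J\},$$

$$D_J(z)=\int_0^z\big(s_J^2-K_J(w)\big)N_J(w)\,dw .$$

Here $\rho_J$ is the probability that $J$ is an initial segment of the random order and ends with a prescribed element $j$. On that event, $A(w)=s_J$ and $K_+(w)=K_J(w)$ for $s_J-h_j\le w<s_J$. Hence, for any function $f$,

$$Ef\big(A(w),K_+(w)\big)=\sum_J\rho_JN_J(w)f\big(s_J,K_J(w)\big),\qquad0\le w<M. \tag{3.4}$$

Sets with $s_J=0$ contribute nothing below and are ignored. When $J$ is fixed, we write $s=s_J$ and $Q=Q_J$.

**Lemma 3.3.** *The function $D_J$ is nonnegative and vanishes on $[s,\infty)$. If $0\le z<s$ and $\delta=s-z$, then*

$$D_J(z)=\sum_{j\in J:\,h_j\ge\delta}(h_j-\delta)\big(s(h_j+\delta)-Q\big) \tag{3.5}$$

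*and*

$$D_J(z)\ge\big(K_J(z)-sz\big)\int_z^sN_J(w)\,dw. \tag{3.6}$$

**Proof.** We have $s^2-K_J(s-u)=2su-Q$. Thus

$$D_J(s)=\sum_{j\in J}\int_0^{h_j}(2su-Q)\,du=sQ-Qs=0 .$$

The function $s^2-K_J$ is decreasing, so $D_J$ first increases and then decreases. It follows that $D_J\ge0$. Integrating over $[\delta,h_j]$ gives (3.5). With $m_j=h_j\wedge\delta$, the relation $D_J(s)=0$ also gives

$$D_J(z)=\sum_{j\in J}m_j(Q-sm_j)\ge(Q-s\delta)\sum_{j\in J}m_j ,$$

which is (3.6). □

Fix $t>0$ and let $g(y)=(t-y)_+$. The next lemma compares $Y_+(z)$ with its piecewise linear version $K_+(z)$.

**Lemma 3.4.** *Let $0\le z<M$ and $\nu(z)=\#\{0\le i<p:A_i\le z\}$. Then*

$$E\big[a_p\nu(z)g(Y_+(z))\big]\ge E\big[A(z)g(K_+(z))\big]+2\sum_J\rho_JD_J(z)\mathbf 1\{K_J(z)<t\}, \tag{3.7}$$

*with equality if $t>Y_+$.*

**Proof.** If $s_J>z$, call $j\in J$ *long in $J$* when $h_j\ge s_J-z$, and *short* otherwise. There are $N_J(z)$ long elements. Every order has exactly one initial segment $J$ with $s_J>z$ that ends with a long element $j$. For that segment, $\nu(z)=|J|$ and $Y_+(z)$ equals

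$$y_{J,j}=z^2+Q_{J\setminus j}+(z-s_{J\setminus j})^2 .$$

Put

$$\kappa(J)=\sum_{j\text{ long in }J}g(y_{J,j}),\qquad\Psi(J)=\sum_{j\text{ long in }J}h_jg(y_{J,j}),$$

both being zero if $J$ is empty or $s_J\le z$.

Let $J_0$ be the set of all labels. Given that $J\ne J_0$ is an initial segment, the last label of the order is uniform on $J_0\setminus J$. Also, $|J|\rho_J/(p-|J|)=\rho_{J\cup i}$ for $i\notin J$, and $p\rho_{J_0}=1$. The left-hand side of (3.7) is therefore

$$\sum_J\rho_J\sum_{i\in J}h_i\kappa(J\setminus i)+\Psi(J_0).$$

Telescoping along the random order, as for the potential of Hart and Mas-Colell (1989), gives

$$\Psi(J_0)=\sum_J\rho_J\sum_{i\in J}\big(\Psi(J)-\Psi(J\setminus i)\big).$$

Thus the left-hand side of (3.7) equals $\sum_J\rho_JR_J$, where

$$R_J=|J|\Psi(J)+\sum_{i\in J}\big(h_i\kappa(J\setminus i)-\Psi(J\setminus i)\big). \tag{3.8}$$

If $s_J\le z$, then $R_J=0$. Now fix $J$ with $\delta=s-z>0$. In the rest of the proof, long and short refer to this $J$.

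Only short $i$ contribute to the sum in (3.8). Such an $i$ contributes $(h_i-h_j)g(y_{ij})$ for each $j\ne i$ with $h_i+h_j\ge\delta$, where $y_{ij}=y_{J\setminus i,j}$ is symmetric in $i$ and $j$. The terms in which both indices are short cancel in pairs. Writing $y_j=y_{J,j}$, we obtain

$$R_J=\sum_{j\text{ long}}\Big\{|J|h_jg(y_j)-\sum_{i\text{ short}}(h_j-h_i)g(y_{ij})\Big\}. \tag{3.9}$$

Let $K=K_J(z)=z^2+Q-\delta^2$. Direct expansion gives

$$K-y_j=2\delta(h_j-\delta),\qquad K-y_{ij}=2(\delta-h_i)(h_j-\delta).$$

Hence $y_j\le y_{ij}\le K$. Since $g$ is nonnegative and nonincreasing, (3.9) shows that $R_J\ge0$.

Suppose that $K<t$. Then $g(y)=g(K)+K-y$ for every argument in (3.9), and so

$$R_J=sN_J(z)g(K)+2\sum_{j\text{ long}}(h_j-\delta)\Big\{N_J(z)h_j\delta+\sum_{i\text{ short}}h_i(h_j+\delta-h_i)\Big\}.$$

Since $s(h_j+\delta)-Q=\sum_{l\in J}h_l(h_j+\delta-h_l)$, the expression in braces equals

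$$s(h_j+\delta)-Q-\sum_{l\text{ long}}(h_l-\delta)(h_j-h_l).$$

After multiplication by $h_j-\delta$ and summation over long $j$, the last sum vanishes by antisymmetry. By (3.5), $R_J=sN_J(z)g(K)+2D_J(z)$.

In all cases, therefore,

$$R_J\ge s_JN_J(z)g(K_J(z))+2D_J(z)\mathbf 1\{K_J(z)<t\},$$

and (3.7) follows from (3.4). If $t>Y_+$, then $K_J(z)\le K_J(s_J)\le Y_+<t$ whenever $s_J>z$, so equality holds. □

We can now estimate the last term in (3.2). Put

$$\Gamma_\pm=E\Big[a_pb_q\sum_{i=0}^{p-1}\sum_{k=0}^{q-1}g\big(Y_\pm(A_i\vee B_k)\big)\Big].$$

**Lemma 3.5.** *We have*

$$\Gamma_++\Gamma_-\ge M^2\big(g(Y_+)+g(Y_-)\big)+(Y_+\wedge t)(Y_-\wedge t), \tag{3.10}$$

*with equality if $t>Y_+\vee Y_-$.*

**Proof.** For $0\le z<M$, let

$$G(z)=E\Big[a_p\sum_{i=0}^{p-1}g\big(Y_+(A_i\vee z)\big)\Big].$$

The terms with $A_i\le z$ are covered by Lemma 3.4. In the other terms, exchangeability allows us to replace $a_p$ by $a_{i+1}$, and $Y_+(A_i)=K_+(A_i)$. Integration by parts gives

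$$A(z)g(K_+(z))+\sum_{i<p:\,A_i>z}a_{i+1}g(K_+(A_i))=Mg(Y_+)+2\int_z^MA(w)^2\mathbf 1\{K_+(w)<t\}\,dw .$$

Define $w_J$ by $K_J(w_J)=t$. Since $Q_J\le s_J^2$, we have $w_J\ge t/(2s_J)>0$. Using (3.4) and then the definition of $D_J$, we get

$$\begin{aligned}G(z)&\ge Mg(Y_+)+2\sum_J\rho_J\mathbf 1\{z<w_J\}\Big(\int_z^{w_J}s_J^2N_J\,dw+D_J(z)\Big)\\&=Mg(Y_+)+2\sum_J\rho_J\mathbf 1\{z<w_J\}\Big(\int_z^{w_J}K_JN_J\,dw+D_J(w_J)\Big).\end{aligned}$$

The two orders are independent, and $b_q$ may be replaced by $b_{k+1}$ in the $k$th term of $\Gamma_+$. Hence $\Gamma_+=E\sum_{k:B_k<M}b_{k+1}G(B_k)$, and

$$\Gamma_+\ge M^2g(Y_+)+2\sum_J\rho_JE\Big[\int_0^{w_J}BK_JN_J\,dw+B(w_J-)D_J(w_J)\Big]. \tag{3.11}$$

Fix $J$ and the order of the second list, and define $\zeta$ by $K_-(\zeta)=t$. We claim that

$$B(w_J-)D_J(w_J)\ge\begin{cases}\displaystyle\int_\zeta^{w_J}B\,(s^2-K_J)N_J\,dw,&\text{if }\zeta<w_J,\\[3mm]\displaystyle\int_{w_J}^\zeta B\,(t-sB)N_J\,dw,&\text{if }\zeta\ge w_J.\end{cases} \tag{3.12}$$

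In the first case, the integral is $\int_\zeta^{w_J}B\,dD_J$. The claim follows on integrating by parts, because $D_J\ge0$ and $B$ is nonnegative and nondecreasing.

In the second case, both sides vanish if $w_J\ge s$. Otherwise $w_J<M$, and for $w\ge w_J$,

$$B(w)\ge B(w_J-)\ge w_J\ge t/(2s).$$

The function $b\mapsto b(t-sb)$ is decreasing on $[t/(2s),\infty)$, so

$$B(w)\big(t-sB(w)\big)\le B(w_J-)\,(t-sw_J)_+ .$$

Lemma 3.3 with $z=w_J$ gives $(t-sw_J)_+\int_{w_J}^sN_J\,dw\le D_J(w_J)$. This proves (3.12).

Insert (3.12) into (3.11) and apply (3.4) for each fixed order of the second list. The result is

$$\Gamma_+\ge M^2g(Y_+)+2E\int_0^M\Xi_+(w)\,dw ,$$

where

$$\Xi_+=\begin{cases}BK_+,&\text{if }K_+<t\text{ and }K_-<t,\\A^2B,&\text{if }K_+<t\le K_-,\\B(t-AB),&\text{if }K_-<t\le K_+,\\0,&\text{otherwise.}\end{cases}$$

Interchanging the two lists gives the corresponding bound for $\Gamma_-$, with a function $\Xi_-$. In the four cases above, $\Xi_++\Xi_-$ equals $BK_++AK_-$, $tA$, $tB$ and $0$, respectively. Since $K_+'=2A$ and $K_-'=2B$, this means that

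$$2(\Xi_++\Xi_-)=\frac d{dw}\big[(K_+\wedge t)(K_-\wedge t)\big]\qquad\text{almost everywhere.}$$

As $K_\pm(0)=0$ and $K_\pm(M)=Y_\pm$, integration yields (3.10).

If $t>Y_+\vee Y_-$, then (3.7) is an equality. Moreover $w_J>s_J$ and $\zeta>M$, so both sides of (3.12) vanish. The same is true with the lists interchanged, and so (3.10) is an equality. □

**Proof of Theorem 2.3.** We apply Lemma 3.2, with $V^2=2$, to three functions $\Phi$. Each time we first average over the orders of the two lists.

For $\Phi=1$, the conditional mean of $pa_p\,qb_q$ is $M^2$. Hence $2=E(Y_++Y_-)$, that is, $EW=1$.

Next, let $y=\sqrt u>0$ and $\Phi[w]=\mathbf 1\{w\ge y\}$. By exchangeability, we may replace $a_pb_q$ by $a_{i+1}b_{k+1}$ in each term of the last bracket in (3.2). The bracket then becomes $M^2-A(y-)B(y-)$. This is zero if $M<y$, and at most $M^2-y^2$ if $M\ge y$. Thus

$$2P\{M\ge y\}\le E\big[(Y_++Y_--2y^2)\mathbf 1\{M\ge y\}\big],$$

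which is (2.7).

Finally, let $\Phi[w]=g(Y_+(w))+g(Y_-(w))$ and $k_\pm=Y_\pm\wedge t$, so that $\Phi[M]=2t-k_+-k_-\ge0$. Lemmas 3.2 and 3.5 give

$$\begin{aligned}4Eg(W)&\ge E\big[(Y_++Y_-)(2t-k_+-k_-)+2k_+k_-\big]\\&\ge E\big[(k_++k_-)(2t-k_+-k_-)+2k_+k_-\big]\\&=2t^2-2Eg(W)^2 .\end{aligned}$$

Here the event $\{M=0\}$ contributes zero both to the right-hand side of (3.2) and to the brackets above. We have shown that

$$E(t-W)_++\tfrac12E(t-W)_+^2\ge\tfrac12t^2\qquad(t>0). \tag{3.13}$$

If $t$ exceeds all possible values of $W$, then every step leading to (3.13) is an equality. Expanding (3.13) for such $t$ and using $EW=1$ gives $EW^2=2$. This proves (2.5).

Put $\varphi(t)=\frac12E(W-t)_+^2$. By (2.5),

$$\varphi(t)=1-t+\tfrac12t^2-\tfrac12E(t-W)_+^2 .$$

Thus (3.13) says that $\varphi'+\varphi\le0$. Since $\varphi(0)=1$, we conclude that $\varphi(t)\le e^{-t}$, which is (2.6). □

**Proof of Corollary 2.1.** If $s_n=0$, there is nothing to prove. Otherwise apply Theorem 2.1 to $x_j=X_j-\bar X_n$, for which $s_n\sqrt n=V\sqrt{n/(n-1)}$. For exchangeable observations, $C_n$ and $C_{n,\pi}$ have the same distribution. □

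**Proof of Corollary 2.2.** Center the $2^m$ increments by subtracting $2^{-m}L(1)$, and let $V_m$ be the Euclidean norm of the resulting vector. Then $V_m\to V_L$ in probability, and almost surely along a subsequence. By exchangeability, (2.1)–(2.3) apply to the maxima of $(L(t)-tL(1))/V_m$ and of its absolute value over the dyadic grid, with $0/0=0$.

By right-continuity, on $\{V_L>0\}$ these maxima converge along the subsequence to $\sup\Lambda$ and $\sup|\Lambda|$. Fatou's lemma gives (2.2) and (2.3), and it gives (2.1) with strict inequalities inside the probabilities. The bounds in (2.1) are continuous in $\lambda$, so the non-strict form follows.

It remains to verify the value of $V_L$ stated in (2.4). It is clear for finite sums. In general, for every $m$, the terms with $j>j_0$ contribute a vector of increments whose expected squared norm is at most $\sum_{j>j_0}w_j^2$. The triangle inequality, with $j_0\to\infty$, completes the verification. □
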